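# The sharp remainder in the semi-classical expansion of the equivariant index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paradan and Vergne proved that the rescaled multiplicities in the equivariant index of a Dirac operator twisted by $\mathcal L^k$ have an asymptotic expansion in twisted Duistermaat–Heckman distributions. We replace this expansion by an inequality that is uniform in $k$, in the order $N$ and in the test function. On a manifold of dimension $2d$, the error after $N$ terms is at most $C(N+1)^a k^d(Rk)^{-N}\|f\|_N$. The norm involves exactly $N$ derivatives, and $R$ is the shortest period of a closed orbit of the action. The power of $k$, the number of derivatives and the constant $R$ are optimal. We deduce exponentially small errors for Gevrey test functions and a Weyl law with sharp remainder. The inequality also holds for all transversally elliptic operators.

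## 1. Introduction

### 1.1 Setting

Let $G$ be a compact connected Lie group, with an invariant inner product on $\mathfrak g\cong\mathfrak g^*$. Let $T$ be a maximal torus, $\Lambda$ its weight lattice, $W$ the Weyl group, and $\rho$ the half-sum of the positive roots. The irreducible representation with highest weight $\lambda-\rho$ is $V_\lambda$, and its character is $\chi_\lambda$. Write $B_L\subset\mathfrak g$ for the closed ball of radius $L$, and put
$$D=-i\partial,\qquad j^{1/2}(X)=\det{}^{1/2}\frac{\sinh(\operatorname{ad}X/2)}{\operatorname{ad}X/2}.$$

Let $M$ be an oriented Riemannian $G$-manifold of dimension $2d$, with an equivariant graded Clifford module $\mathcal E$. Let $\mathcal L$ be an equivariant Hermitian line bundle with an invariant connection, of curvature $-i\Omega$ and moment map $\phi$. The form $\Omega$ may be degenerate. Following [PV17], put
$$\Omega(X)=\Omega-\langle\phi,X\rangle,\qquad v_X(x)=-X\cdot x,\qquad \kappa(x)=v_{\phi(x)}(x).$$

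Fix $L>0$. We assume only that **$\phi^{-1}(B_{L'})$ is compact for some $L'>L$**. On the zeros of $\kappa$ in this compact set, $|\phi|$ takes finitely many values. We may therefore decrease $L'$ so that $\kappa\ne0$ where $L<|\phi|\le L'$. Put
$$Z=\{\kappa=0,\ |\phi|\le L\},\qquad U=\{|\phi|<L'\}.$$
The Clifford symbol $\mathbf c(\xi-\kappa)$ on $\mathcal E\otimes\mathcal L^k$ is transversally elliptic on $U$. Its index [At] is a central distribution $Q_k=\sum_\lambda m(\lambda,k)\chi_\lambda$. Set
$$\Theta_k(f)=\sum_\lambda m(\lambda,k)\,\dim V_\lambda\int_G f(g\lambda/k)\,dg .$$

When $\phi$ is proper and $|\lambda|\le kL$, the number $m(\lambda,k)$ is the multiplicity of $V_\lambda$ in the formal geometric quantization of $M$. Indeed, a component of $\{\kappa=0\}$ lying over $G\gamma$ contributes only to $|\lambda|\ge k|\gamma|$. See [PV17, §4.4] for the spin case and [Pa, §2.2] for the Hamiltonian case. For the more general modules of [LPV, §2.2], the formula given there yields $|\lambda|\ge(k-c)|\gamma|-c$ for $|\gamma|>L$, so the identification holds for all large $k$.

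Let $\operatorname{ch}(\mathcal E/\mathcal S)$ be the relative Chern character [BGV], which equals $1$ for the spinor bundle. Decompose
$$b(X)=(-2\pi i)^{-d}\,j^{1/2}(X)\,\hat A(M)(X)\,\operatorname{ch}(\mathcal E/\mathcal S)(X)=\sum_{n\ge0}b_n(X),$$
where $b_n$ has equivariant degree $2n$. Define
$$\theta_n(f)=\int_M e^{-i\Omega}\,(b_n(D)f)\circ\phi,\qquad
\mathcal R_{N,k}(f)=\Theta_k(f)-\sum_{n<N}k^{d-n}\theta_n(f).$$
The distribution $\theta_n$ has order at most $n$ and depends only on the class of $b_n$. For a spinor bundle, $\theta_0$ is the Duistermaat–Heckman measure.

### 1.2 Known results

The main theorem of Paradan and Vergne [PV17, Theorem 1.2] concerns spin manifolds with $\phi$ proper. It states that $\mathcal R_{N,k}(f)=O(k^{d-N})$ for each fixed $N$ and each fixed $f\in C_c^\infty$. Vergne [V16] had treated Hamiltonian torus actions. Loizides, Paradan and Vergne [LPV] extended the expansion to general Clifford modules, and to piecewise quasi-polynomial functions supported on shifted cones. These theorems do not specify how the error depends on $f$ or on $N$.

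For toric manifolds, the expansion is the Euler–Maclaurin expansion of Riemann sums over polytopes [GS, Ta, BV]. Remainder formulas for simple polytopes are given in [KSW]. On an interval, the classical remainder is $O(k(2\pi k)^{-N}\|f^{(N)}\|_\infty)$, uniformly in $N$. I know of no earlier counterpart of this last estimate for the equivariant index.

### 1.3 New results

Let $\mathcal P_N$ be the space of complex homogeneous polynomials of degree $N$ on $\mathfrak g$, normed by the supremum on the real unit sphere. Put
$$|\nabla^Nf|(\xi)=\sup_{p\in\mathcal P_N,\ \|p\|\le1}|p(D)f(\xi)|,\qquad \|f\|_N=\sup_\xi|\nabla^Nf|(\xi).$$
Thus $\|e^{i\langle\cdot,X\rangle}\|_N=|X|^N$, and $\|f\|_N=\|f^{(N)}\|_\infty$ in dimension one.

Call $R\in(0,\infty)$ *admissible* for a compact invariant set if, for all $x$ in some neighbourhood of that set,
$$|X|<R\ \text{ and }\ e^Xx=x\quad\Longrightarrow\quad X\cdot x=0. \tag{1}$$
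Let $R(Z)$ be the supremum of the numbers admissible for $Z$. It is the shortest period of a nonconstant closed orbit near $Z$ of a unit-speed one-parameter subgroup. It is positive, and it is admissible when finite (Lemma 6).

**Theorem 1.** *Let $R$ be admissible for $Z$. There are constants $C,a$ such that, for all $k\ge1$, all $N\ge0$ and all $f\in C^N$ supported in $B_L$,*
$$|\mathcal R_{N,k}(f)|\le C\,(N+1)^a\,k^d\,(Rk)^{-N}\,\|f\|_N. \tag{2}$$
*For $N\ge1$ it suffices that $f\in C^{N-1,1}$.*

This contains the theorem of Paradan and Vergne. Theorem 5 below is a finer, localized inequality, which also covers arbitrary transversally elliptic symbols.

Let $C_N$ be the least constant such that $|\mathcal R_{N,k}(f)|\le C_Nk^{d-N}\|f\|_N$ for all such $k$ and $f$.

**Theorem 2 (optimality).** *We have $\lim_{N\to\infty}C_N^{1/N}=1/R(Z)$ in both of the following cases.*

1. *$G$ is any nontrivial compact connected group, and $M=T^*G$ with its spinor bundle and the Liouville connection. Here, for each $N\geq1$, one can replace neither $k^{d-N}$ by $o(k^{d-N})$ nor $\|f\|_N$ by a Hölder norm of lower order.*
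2. *$G$ is a torus, $\Omega$ is symplectic, $\phi$ is proper, $\mathcal E$ is a spin$^c$ spinor bundle, and $Z\subset\{|\phi|<L\}$. Moreover, for every $s\in G$, each fibre of $\phi$ meets at most one component of $M^s$.*

The second case includes toric manifolds and linear torus actions with proper moment map. Some hypothesis is needed, because contributions can cancel, as they do for two copies of a manifold with opposite orientations. We do not optimize the exponent $a$.

**Corollary 3.** *The following hold for test functions supported in $B_L$.*

1. *If $f$ is Lipschitz, then $|k^{-d}\Theta_k(f)-\theta_0(f)|\le C\operatorname{Lip}(f)/k$.*
2. *If $\|f_k\|_N=O(\delta_k^{-N})$, then $\mathcal R_{N,k}(f_k)=O(k^d(k\delta_k)^{-N})$. The expansion thus persists at all scales $\delta_k\gg1/k$.*
3. *Suppose $\|f\|_N\le C_0\Gamma^NN!^\sigma$ for all $N$, where $\sigma>1$. Put $x=(Rk/\Gamma)^{1/\sigma}$. Then $\mathcal R_{\lfloor x\rfloor,k}(f)=O(k^{a'}e^{-\sigma x})$ for some $a'$.*

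These follow directly from (2), using Stirling's formula for the last one. The localized inequality also allows discontinuous test functions.

**Theorem 4 (Weyl law).** *Let $E$ be a smooth real invariant function on $\mathfrak g$. Suppose that $\{E\le0\}$ lies in the interior of $B_L$, and that $0$ is a regular value of $E\circ\phi$. Then*
$$\sum_{E(\lambda/k)\le0}m(\lambda,k)\dim V_\lambda=k^d\,\theta_0(\{E\le0\})+O(k^{d-1}).$$

No regularity assumption is made on $\phi$ itself. The error is sharp already for $T^*S^1$, where the left side counts the integers in an interval.

From [PV17] we take the splitting into low and high frequencies and the use of the equivariant grading. There are two main new ingredients. The delocalized index formula holds on the entire ball $|X|<R$ (Proposition 8), and the absolute values of the multiplicities satisfy a sharp local bound (Proposition 9). The role of closed orbits is analogous to their role in the Duistermaat–Guillemin trace formula.

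## 2. The index formula and the localized inequality

We treat two situations together. In both, $\mathcal X$ is a manifold of dimension $2d$, with an invariant one-form $\alpha$ and an invariant cutoff function $\zeta$.

**(D)** The index $Q_k$ is as above, $\mathcal X=U$, and $\alpha$ is dual to $\kappa$. The function $\zeta\in C_c^\infty(U)$ equals $1$ near $Z$. The number $R$ is admissible for $\operatorname{supp}\zeta$.

**(T)** The line bundle $\mathcal L$ is given on a compact $G$-manifold $M_0$ of dimension $d$. The index $Q_k$ is that of $\Sigma\otimes\mathcal L^k$, where $\Sigma$ is any transversally elliptic symbol. We take $\mathcal X=T^*M_0$ and pull back $\Omega$ and $\phi$. The form $\alpha$ is minus the Liouville form of [PV09]. The function $\zeta$ equals $1$ near $T_G^*M_0$ and is supported close to it. The number $R$ is admissible for $M_0$.

Define the equivariant map $\psi:\mathcal X\to\mathfrak g$ by $\langle\psi,X\rangle=\alpha(v_X)$. It does not vanish on $\operatorname{supp}d\zeta$. In case (D) this follows from $\langle\psi,\phi\rangle=|\kappa|^2$.

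Paradan's closed equivariant form, whose coefficients are distributions in $X$, is
$$P(X)=\zeta+i\,d\zeta\wedge\alpha\int_0^\infty e^{-it(d\alpha-\langle\psi,X\rangle)}dt=\sum_{l=0}^dP_l(X).$$
Here $P_0=\zeta$. For $l\geq 1$, there are smooth $2l$-forms $\omega_l$ supported in $\operatorname{supp}d\zeta$ such that
$$P_l(X)=\omega_l\int_0^\infty t^{l-1}e^{it\langle\psi,X\rangle}dt.$$
In particular,
$$P_l(zX)=z^{-l}P_l(X)\qquad(z>0). \tag{3}$$

Write $G(s)$, $\mathfrak g(s)$ and $\mathfrak g(S)$ for centralizers. A central distribution on $G$ can be restricted to the slice $se^Y$, where $Y\in\mathfrak g(s)$ is small. We use the following known result.

**Index theorem** (Berline–Vergne, in the form due to Paradan–Vergne). *For each $s\in G$ there is a closed $G(s)$-equivariant form $a_s(Y)$ on $\mathcal X^s$, with values in the orientation bundle, independent of $k$ and holomorphic near $Y=0$, such that*
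$$Q_k(se^Y)=\int_{\mathcal X^s}u_s^k\,e^{-ik\Omega(Y)}a_s(Y)P(Y)\qquad\text{near }0\in\mathfrak g(s). \tag{4}$$
*Here $u_s$ is the locally constant scalar by which $s$ acts on $\mathcal L$. All the sets $\operatorname{supp}a_s\cap\operatorname{supp}\zeta$ lie in one compact invariant set $K$.*

In case (T) this is the main theorem of [PV09], with $a_1=(2\pi i)^{-d}\hat A(M_0)^2\operatorname{Ch}(\Sigma)$. The Chern character is represented by Quillen's construction, with support near that of $\Sigma$, and is entire in $X$.

Case (D) follows by integration over the cotangent fibres, since the Chern character of the symbol is a multiple of the Thom form of the graph of $\alpha$. See [V06, Theorem 12] and [PV17, §4.2]. In this case $K=\operatorname{supp}\zeta$, and $a_s$ is the same form as in the formula for compact manifolds. In particular $j^{1/2}a_1=b$. For a spin$^c$ spinor bundle, the degree-zero part of $a_s(0)$ is nowhere zero.

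In case (T) we also put $b=j^{1/2}a_1=\sum b_n$. In both cases $\hat A$ may be computed with any invariant metric connection, by transgression.

Normalize Fourier transforms by $f(\xi)=\int e^{i\langle\xi,X\rangle}\hat f(X)\,dX$. For a form-valued function $c$, put
$$I(c,f)=\int_{\mathcal X}\int_{\mathfrak g}e^{-i\Omega(X)}c(X)P(X)\hat f(X)\,dX,\qquad \theta_n^P(f)=I(b_n,f).$$

In §5 we choose a finite set $\mathsf S\subset T$ containing $1$. Let $K'=K\cap\operatorname{supp}d\zeta$, and let $dx$ denote Riemannian measure on $\mathcal X^s$. Define a positive measure $\nu$ on $\mathfrak g$ by
$$\int F\,d\nu=\sum_{s\in\mathsf S}\left(\int_{K\cap\mathcal X^s}F(\phi)\,dx+\int_{K'\cap\mathcal X^s}\int_0^\infty F(\phi+t\psi)(1+t)^d\,dt\,dx\right).$$
We use Peetre's maximal function
$$F_k^*(\eta)=\sup_\xi\,|F(\xi)|\,(1+k|\xi-\eta|)^{-d-2}.$$
Since $|\psi|$ is bounded below on $K'$, functions $F$ supported in a fixed ball satisfy
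$$\int F_k^*\,d\nu\le C\sup|F|,\qquad\text{uniformly in }k. \tag{5}$$

**Theorem 5.** *In cases (D) and (T), there are $C,a$ such that, for all $k\ge1$, all $N\ge0$ and all invariant Schwartz functions $f$,*
$$\Big|\Theta_k(f)-\sum_{n<N}k^{d-n}\theta_n^P(f)\Big|\le C(N+1)^ak^d(Rk)^{-N}\sum_{n=\max(N-d,0)}^N\int|\nabla^nf|_k^*\,d\nu .$$

From now on, constants do not depend on $k$, $N$ or $f$ unless stated otherwise.

## 3. Closed orbits and the $\hat A$ form

**Lemma 6.** *Let $Z'$ be a compact invariant subset of a Riemannian $G$-manifold $M$.*

1. *Admissible numbers for $Z'$ exist. Their supremum is admissible if it is finite.*
2. *If $R$ is admissible, then $TM$ has an invariant metric connection whose moment satisfies $\|\mu_x(X)\|\le2\pi|X|/R$ for all $x\in Z'$ and $X\in\mathfrak g$.*

*Proof.* By the Mostow–Palais theorem, a neighbourhood of $Z'$ embeds equivariantly in a unitary representation. There, (1) holds as soon as all $X$ with $|X|<R$ act with norm less than $2\pi$.

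Now cover $Z'$ by finitely many tubes $G\times_HV$, where $H=G_x$ and $x\in Z'$. Dilations of $V$ commute with $G$. Hence (1) holds on a whole tube if it holds near its zero section. One neighbourhood therefore serves for all admissible $R$, which proves the first statement.

Let $\tau$ be the isotropy representation of $\mathfrak h$ on $T_xM$. If $\tau(Y)$ has an eigenvalue $ic$ with $c>0$, then $2\pi Y/c$ has nonconstant orbits of period one arbitrarily near $x$. Hence
$$\|\tau(Y)\|\le2\pi|Y|/R. \tag{6}$$
On the tube, $TM$ is equivariantly isometric to the pull-back of $G\times_HT_xM\to G/H$. The canonical connection on this bundle has moment $\pm\tau(\operatorname{pr}_{\mathfrak h}\operatorname{Ad}_g^{-1}X)$ over $gH$, so it satisfies the required bound. Glue these connections, together with any invariant metric connection on $M\setminus Z'$, by an invariant partition of unity. The resulting moment is a convex combination of the individual moments. ∎

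In both of our situations, **(1) holds for all $x\in K$**. In case (D) this is the hypothesis. In case (T), suppose that $|X|<R$ and that $e^X$ fixes a covector at $x\in M_0$. Then $X\cdot x=0$, and (6) shows that $X$ also fixes the covector.

We will use Banach's theorem [Ba]: the symmetric multilinear form $\tilde p$ associated with $p\in\mathcal P_q$ satisfies
$$|\tilde p(X_1,\dots,X_q)|\le\|p\|\,|X_1|\cdots|X_q|\qquad(X_i\in\mathfrak g). \tag{7}$$
The complex-valued case follows from the real one, applied to $\operatorname{Re}(e^{i\vartheta}p)$.

Compute $\hat A$ with the connection of Lemma 6. Let $b=\sum_qb^{(q)}$ be the Taylor expansion of $b$ in $X$.

**Lemma 7.** *There is $a_0$ such that $\|b_x^{(q)}\|\le C(q+1)^{a_0}R^{-q}$ for all $x\in K$ and all $q$.*

*Proof.* If $\mathsf F$ is the curvature, then $\hat A(X)=\exp\operatorname{tr}g(\mathsf F+\mu(X))$, where
$$g(z)=\tfrac12\log\frac{z/2}{\sinh(z/2)}=\sum_{n\ge1}g_nz^n,\qquad|g_n|\le \frac{C}{n(2\pi)^n}.$$
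Take a real unit vector $X$ and $z\in\mathbb C$ with $|z|\le(1-\epsilon)R$. Then $\|z\mu(X)\|\le2\pi(1-\epsilon)$. The degree-zero part of $\operatorname{tr}g(\mathsf F+z\mu(X))$ is therefore bounded by $C\log(1/\epsilon)$. For $1\le p\le d$, its part of degree $2p$ is bounded by
$$C\sum_{n\ge p}\frac1n\binom np(1-\epsilon)^{n-p}\le C\epsilon^{-p}.$$
Forms of positive degree are nilpotent, so $|\hat A(zX)|$ is bounded by a constant times a fixed power of $1/\epsilon$. The other factors of $b$ are entire. Apply Cauchy's inequality with $\epsilon=1/(q+2)$. ∎

By (7), the series $\sum z^qb^{(q)}(X)$ converges with all its $X$-derivatives for $X$ real, $z$ complex and $|z||X|<R$. This defines $b$ on the open ball of radius $R$.

## 4. The index formula up to the first period

For a central distribution $Q=\sum m(\lambda)\chi_\lambda$, define the tempered distribution
$$\mathcal JQ(X)=\sum_\lambda m(\lambda)\dim V_\lambda\int_Ge^{i\langle g\lambda,X\rangle}dg.$$
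By Kirillov's formula, $\mathcal JQ=j^{1/2}\cdot(Q\circ\exp)$ when $Q$ is smooth.

The map $\mathcal J$ is sequentially continuous, because the Fourier coefficients of a convergent sequence of distributions obey a common polynomial bound. By density, $\mathcal J(hQ)=(h\circ\exp)\mathcal JQ$ for every smooth central function $h$. Finally, for Schwartz functions $f$,
$$\Theta_k(f)=\int_{\mathfrak g}\mathcal JQ_k(X/k)\hat f(X)\,dX. \tag{8}$$

**Proposition 8.**

1. *On the whole ball $|X|<R$, we have $\mathcal JQ_k(X)=\int_{\mathcal X}e^{-ik\Omega(X)}b(X)P(X)$.*
2. *For each $s$, formula (4) holds on a ball $\mathcal U_s\subset\mathfrak g(s)$ that does not depend on $k$.*

Both sides are in general singular distributions. We show that they nevertheless admit analytic continuation in the radial direction.

*Proof. Step 1.* Let $v$ be a distribution on an open ball centred at $0$. Call $v$ *radially analytic at $S$* if, for all test functions $\eta$ supported in some fixed neighbourhood of $S$, the function
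$$z\longmapsto\int v(zX)\eta(X)\,dX$$
is real analytic near $z=1$. Suppose that this holds at every point of the ball. Rescaling and a partition of unity then show that this function is analytic on $(0,1]$ for every test function $\eta$. If $v$ vanishes near $0$, the function vanishes for small $z$. Hence $v=0$.

By (3), an integral $\int c(X)P(X)$ with compactly supported integrand is radially analytic wherever $c(zX)$ is smooth in $X$ and holomorphic in $z$ near $1$. This applies to the right-hand sides in both statements. By (4), both identities hold near $0$. It remains to show that the left-hand sides are radially analytic.

*Step 2.* Let $|S|<R$ and $s=e^S$. By (1), every $x\in K\cap\mathcal X^s$ is fixed by $S$. The equivariance and the definition of $\psi$ give
$$\psi(x)\in\mathfrak g(S),\qquad\langle\psi(x),S\rangle=0. \tag{9}$$

Let $P^\tau$ be obtained from $P$ by replacing $\int_0^\infty$ with $\int_0^\tau$. Using $P^\tau$ in (4) defines smooth central functions $Q^\tau$ near the conjugacy class of $s$. They converge there to $Q_k$ as $\tau\to\infty$. By the properties of $\mathcal J$ above, the smooth invariant functions $v^\tau=j^{1/2}\cdot(Q^\tau\circ\exp)$ converge to $\mathcal JQ_k$ near the adjoint orbit of $S$.

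For $X\in\mathfrak g(S)$ near $S$, we have $e^X=se^{X-S}$. By (9), $P^\tau(X-S)=P^\tau(X)$ on $K\cap\mathcal X^s$. Therefore
$$v^\tau(X)=\int_{\mathcal X^s}c(X)P^\tau(X),\qquad c(X)=j^{1/2}(X)\,u_s^k\,e^{-ik\Omega(X-S)}a_s(X-S),$$
and $c$ is holomorphic near $S$.

The subspace $\mathfrak g(S)$ is a slice at $S$ for the adjoint action. Thus each test function $\eta$ supported near $S$ determines a test function $\tilde\eta$ on $\mathfrak g(S)$, supported near $S$, such that $\int_{\mathfrak g}v\eta=\int_{\mathfrak g(S)}v\tilde\eta$ for all smooth invariant $v$. Apply this to $v^\tau(z\,\cdot)$ and let $\tau\to\infty$. On $K'\cap\mathcal X^s$, the vector $\psi$ is a nonzero element of $\mathfrak g(S)$, so the $t$-integrals converge. Using (3), we obtain
$$\int_{\mathfrak g}\mathcal JQ_k(zX)\eta(X)\,dX=\sum_lz^{-l}\int_{\mathcal X^s}\int_{\mathfrak g(S)}c(zX)P_l(X)\tilde\eta(X)\,dX.$$
The right side is analytic near $z=1$. This proves the first statement.

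*Step 3.* For arbitrary $s$, choose $\mathcal U_s$ so small that:

- $G\times_{G(s)}\mathcal U_s\to G$ is an open embedding;
- $a_s$ is holomorphic near $\mathcal U_s$;
- for $S\in\mathcal U_s$, every point of $K$ or of $\mathfrak g$ fixed by $se^S$ is fixed by both $s$ and $S$.

For the last condition, embed a neighbourhood of $K$ in a unitary representation and diagonalize $s$ and $S$ simultaneously.

Then (9) holds on $K\cap\mathcal X^{se^S}$. Also $\mathfrak g(se^S)=\mathfrak g(s)\cap\mathfrak g(S)$, which is a slice at $S$ in $\mathfrak g(s)$. Repeat Step 2 for the $G(s)$-invariant distribution $Q_k(se^X)$, using (4) at $se^S$ and omitting $j^{1/2}$. It shows that this distribution is radially analytic on $\mathcal U_s$. ∎

## 5. A bound for the absolute multiplicities

The open sets $\{gse^Yg^{-1}:g\in G,\ Y\in\mathcal U_s\}$, with $s\in T$, cover $G$. Choose a finite subcover indexed by a set $\mathsf S\ni1$, and a subordinate smooth central partition of unity $(h_s)$.

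**Proposition 9.** *For every invariant function $F\ge0$ and every $k\ge1$,*
$$\sum_\lambda|m(\lambda,k)|\,\dim V_\lambda\,F(\lambda/k)\le Ck^d\int F_k^*\,d\nu .$$

*Proof.* We have $m(\lambda,k)=\sum_sm_s(\lambda)$, where $m_s(\lambda)=\int_Gh_sQ_k\overline{\chi_\lambda}$. Fix $s\in\mathsf S$. Let $H$ be the identity component of $G(s)$, let $\mathfrak q=\mathfrak h^\perp$, and let $\pi_H$ be the product of the positive roots of $H$. The function
$$\delta(\xi)=|\det(\operatorname{ad}\xi|_{\mathfrak q})|^{1/2}$$
on $\mathfrak h$ is $H$-invariant. There is a constant $c$ such that
$$\dim V_\lambda=c\,|\pi_H(w\lambda)|\,\delta(w\lambda)\qquad(w\in W). \tag{10}$$

*Step 1: Fourier coefficients.* The Weyl character formula and Harish-Chandra's orbital integral formula for $H$ give, for $Y\in\mathcal U_s$,
$$\chi_\lambda(se^Y)=e_s(Y)\sum_{w\in W}c_{w,\lambda}\,\pi_H(w\lambda)\int_He^{i\langle gw\lambda,Y\rangle}dg.$$
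Here $|c_{w,\lambda}|=1$, and $e_s$ is smooth and independent of $\lambda$; compare [PV17, §3.5]. Integrating over the slice gives
$$|m_s(\lambda)|\le\sum_w|\pi_H(w\lambda)|\int_H|q(gw\lambda)|\,dg,\qquad q(\xi)=\int_{\mathfrak h}e^{-i\langle\xi,Y\rangle}\gamma_s(Y)Q_k(se^Y)\,dY, \tag{11}$$
where $\gamma_s\in C_c^\infty(\mathcal U_s)$ is independent of $\lambda$ and $k$.

Insert (4), as permitted by Proposition 8. Components of $\mathcal X^s$ have even dimension, since $s$ preserves orientation. On a component of dimension $2e$, the form $P_l$ can be multiplied by at most $e-l$ factors $k\Omega$. The substitution $t\mapsto kt$ in $P_l$ produces a factor $k^l$. The Fourier transform of $\gamma_sa_s$ decreases rapidly, uniformly on $K\cap\mathcal X^s$, and $\phi,\psi$ take values in $\mathfrak h$ there. Hence, for every $B$, the component contributes to $|q(\xi)|$ at most
$$C_Bk^e\left(\int(1+|\xi-k\phi|)^{-B}dx+\iint(1+|\xi-k(\phi+t\psi)|)^{-B}(1+t)^e\,dt\,dx\right). \tag{12}$$
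The $x$-integrals run over the intersections of the component with $K$ and $K'$ respectively.

*Step 2: a rank bound.* Let $x$ lie in this component, and put $\eta=\phi(x)+t\psi(x)$. Since $\mathfrak q=(1-\operatorname{Ad}s)\mathfrak g$, the map $X\mapsto X\cdot x$ sends $\mathfrak q$ into $(1-s)T_x\mathcal X$. That space has dimension $2(d-e)$. By equivariance,
$$[X,\eta]=d_x(\phi+t\psi)(X\cdot x).$$
Thus $\operatorname{ad}\eta|_{\mathfrak q}$ has rank at most $2(d-e)$. Expanding the determinant gives
$$\delta(\xi)\le C\,(k(1+t))^{d-e}\,(1+|\xi-k\eta|)^{\dim\mathfrak q}. \tag{13}$$

*Step 3: summation.* By definition, $F(\xi/k)\le F_k^*(\eta)(1+|\xi-k\eta|)^{d+2}$. Combine this with (10)–(13), taking $B$ large. We obtain
$$\sum_\lambda|m_s(\lambda)|\dim V_\lambda\,F(\lambda/k)\le Ck^d\int F_k^*(\eta)\,J(k\eta)\,d\nu(\eta),$$
where
$$J(y)=\sum_{\mu\in\rho+\Lambda}\pi_H(\mu)^2\int_H(1+|g\mu-y|)^{-\dim\mathfrak h-1}dg.$$

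It remains to show that $J$ is bounded on $\mathfrak h$. Consider the points $\mu$ in one closed Weyl chamber of $H$. Choose a bounded subset $O$ of that chamber, of positive measure, so small that the sets $\mu+O$ are disjoint. For $\epsilon\in O$ we have $|\pi_H(\mu+\epsilon)|\ge|\pi_H(\mu)|$. Replacing $\mu$ by $\mu+\epsilon$ changes $1+|g\mu-y|$ by a bounded factor. The Weyl integration formula therefore gives
$$J(y)\le C\int_{\mathfrak h}(1+|\xi-y|)^{-\dim\mathfrak h-1}d\xi,$$
and the right side is finite and independent of $y$. ∎

## 6. A multiplier estimate uniform in the order

Given $N$, put $\epsilon=1/(N+2)$. Choose a smooth radial function $h$ that equals $1$ for $|X|\le(1-\epsilon)R$ and vanishes for $|X|\ge(1-\epsilon/2)R$. We may assume that its derivatives of order $i$ are bounded by $C_i\epsilon^{-i}$.

**Lemma 10.** *Let $c=\sum c_q$, where $c_q\in\mathcal P_q$ and $\|c_q\|\le(q+1)^{a_0}R^{-q}$. For $0\le n\le N$, put $r=hc-\sum_{q<n}c_q$. Then, for Schwartz functions $f$,*
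$$(r(D/k)f)_k^*\le C(N+1)^a(Rk)^{-n}\,|\nabla^nf|_k^*.$$
*The constants are independent of $c$ and $n$.*

*Proof.* Define two functions from $\mathfrak g$ to $\mathcal P_n$ by
$$A_1(X)(Y)=h(X)\sum_{q\ge n}\tilde c_q(\underbrace{X,\dots,X}_{q-n},\underbrace{Y,\dots,Y}_{n}),$$
$$A_2(X)(Y)=(1-h(X))\sum_{q<n}c_q(X)\frac{\langle X,Y\rangle^n}{|X|^{2n}}.$$
With $A=A_1-A_2$, we have $r(X)=A(X)(X)$.

By (7), the derivatives of order $i$ of $A_1$ have norm at most
$$C_i\epsilon^{-i}R^{-n}\sum_{l\ge0}(n+l+1)^{a_0+i}(1-\epsilon/2)^l.$$
This is $R^{-n}$ times a quantity bounded by a polynomial in $N$.

For $q<n$, the derivatives of order $i$ of $c_q(X)|X|^{-2n}\langle X,\cdot\rangle^n$ have norm at most
$$C_i(N+1)^{a_0+i}R^{-q}|X|^{q-n-i}.$$
On the support of $1-h$ we have $R^{-q}|X|^{q-n}\le 3R^{1-n}/|X|$, because $(1-\epsilon)^{-N}\le3$. Altogether, for suitable exponents $a(i)$,
$$\|\partial^iA(X)\|\le\Gamma_i(1+|X|)^{-1-i},\qquad\Gamma_i=C_i(N+1)^{a(i)}R^{-n}.$$

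Decompose $A$ by a dyadic partition of unity, and fix $i>\dim\mathfrak g+d+2$. By integration by parts, the piece at scale $2^l$, $l\ge0$, has Fourier transform bounded in norm by
$$C\Big(\max_{i'\le i}\Gamma_{i'}\Big)\,2^{-l}\,2^{l\dim\mathfrak g}(1+2^l|u|)^{-i}.$$
Summing over $l$ gives $A(X)=\int\check A(u)e^{i\langle u,X\rangle}du$, with
$$\int\|\check A(u)\|(1+|u|)^{d+2}du\le C(N+1)^aR^{-n}.$$
Finally,
$$r(D/k)f(\xi)=k^{-n}\int\big(\check A(u)(D)f\big)(\xi+u/k)\,du.$$
Translation by $u/k$ multiplies the maximal function by at most $(1+|u|)^{d+2}$. The lemma follows. ∎

## 7. Proofs of the inequalities

### Proof of Theorem 5

For $N=0$, apply Proposition 9. Let $N\ge1$, and write $f=h(D/k)f+(1-h)(D/k)f$. Both terms are invariant. Proposition 9 and Lemma 10, with $c=1$ and $n=N$, give
$$|\Theta_k((1-h)(D/k)f)|\le C(N+1)^ak^d(Rk)^{-N}\int|\nabla^Nf|_k^*\,d\nu.$$

For the other term, (8), Proposition 8 and (3) give
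$$\Theta_k(h(D/k)f)=\int_{\mathcal X}\int_{\mathfrak g}e^{-ik\Omega}e^{i\langle\phi,X\rangle}(hb)(X/k)\sum_lk^lP_l(X)\,\hat f(X)\,dX.$$
Let $b_{[2p]}$ be the part of $b$ of form degree $2p$. In top degree, $b_{[2p]}P_l$ is multiplied by $(k\Omega)^{d-p-l}$. Hence
$$\Theta_k(h(D/k)f)=\sum_{p=0}^dk^{d-p}\,I\big((hb_{[2p]})(\cdot/k),f\big).$$
On the other hand, $b_n=\sum_{p+q=n}b^{(q)}_{[2p]}$. With $n_p=\max(N-p,0)$, this gives
$$\sum_{n<N}k^{d-n}\theta_n^P(f)=\sum_{p=0}^dk^{d-p}\,I\Big(\sum_{q<n_p}b^{(q)}_{[2p]}(\cdot/k),f\Big).$$

Performing the $X$-integral in $I(c,f)$ evaluates $c_x(D)f$ at $\phi(x)$ and at $\phi(x)+t\psi(x)$. The weights that occur are dominated by those in the term $s=1$ of $\nu$. By Lemma 7, we may apply Lemma 10 to each coefficient of $b_{[2p]}$, uniformly in $x\in K$. The difference of the last two displayed expressions is therefore at most
$$C(N+1)^a\sum_{p=0}^dk^{d-p}(Rk)^{-n_p}\int|\nabla^{n_p}f|_k^*\,d\nu.$$
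Since $p\le d$, we have $k^{d-p}(Rk)^{-n_p}\le Ck^d(Rk)^{-N}$. ∎

### Proof of Theorem 1

We first check that, in case (D),
$$\theta_n^P(f)=\theta_n(f)\qquad\text{if }f\in C_c^\infty,\ \operatorname{supp}f\subset B_{L''},\ L\le L''<L'. \tag{14}$$
Changing $\zeta$ to $\zeta'$ changes $P$ by the equivariant differential of
$$i(\zeta'-\zeta)\,\alpha\int_0^\infty e^{-it(d\alpha-\langle\psi,X\rangle)}dt.$$
This form has compact support, so $\theta_n^P$ does not depend on $\zeta$. Take $\zeta=1$ near $\phi^{-1}(B_{L''})$. Since $\langle\psi,\phi\rangle\ge0$, we have $|\phi+t\psi|\ge|\phi|>L''$ on $\operatorname{supp}d\zeta$. Only $P_0$ contributes, which proves (14).

Now take $\zeta$ supported so close to $Z$ that $R$ is admissible for its support. Let $f$ be smooth and supported in $B_{L''}$. Averaging $f$ over $G$ leaves $\mathcal R_{N,k}(f)$ unchanged and does not increase $\|f\|_N$. Integration along radial segments gives $\|f\|_n\le L'\|f\|_{n+1}$. Theorem 5, (5) and (14) now give (2).

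For the stated regularity, mollify $f$. This does not increase $\|f\|_N$. The remainders converge, since $\Theta_k$ is a measure and $\theta_n$ has order at most $n<N$. ∎

The same argument gives (2) in case (T), with $\theta_n^P$ in place of $\theta_n$.

### Proof of Theorem 4

Choose $L_0<L$ such that $\{E\le0\}$ lies in the interior of $B_{L_0}$. Modify $E$ away from this set, keeping it positive there, so that $E=1$ outside $B_{L_0}$. Take $\zeta=1$ near $\phi^{-1}(B_L)$, and any $R$ admissible for $\operatorname{supp}\zeta$.

Let $g:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\frac12,\infty)$. Put $f=g(kE)$, and let $F$ be the indicator function of $\{0\le E\le1/(2k)\}$. Then
$$|f-1_{\{E\le0\}}|\le F,\qquad|\nabla^1f|\le CkF.$$

We claim that $\int F_k^*\,d\nu=O(1/k)$. Since $E$ is Lipschitz, $F_k^*\le C(1+k|E|)^{-2}$. The gradient of the invariant function $E\circ\phi$ is tangent to every $M^s$. Hence $0$ is a regular value of its restriction to $M^s$, and the first terms in the definition of $\nu$ contribute $O(1/k)$. In the second terms, $|\phi+t\psi|-L_0\ge c(1+t)$ with $c>0$, so they contribute $O(k^{-d-2})$. This proves the claim.

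Theorem 5 with $N=1$, together with (5) and (14), gives $\Theta_k(f)=k^d\theta_0(f)+O(k^{d-1})$. By Proposition 9, replacing $f$ by $1_{\{E\le0\}}$ changes the left side by $O(k^{d-1})$. The same is true of the right side, because $0$ is a regular value of $E\circ\phi$. ∎

## 8. Optimality: proof of Theorem 2

Theorem 1 gives $\limsup C_N^{1/N}\le1/R(Z)$. We prove the lower bounds.

### The cotangent bundle

Let $G$ act on $T^*G=G\times\mathfrak g$ by left translation. Then $Q_k$ is the character of $L^2(G)$ [Pa, §1]. Here the spin and Dolbeault modules agree, since the action is free with contractible quotient.

The invariant trivialization of the tangent bundle gives $\hat A=1$. The measure $\theta_0$ is a nonzero multiple of Lebesgue measure. For $n\ge1$, the distribution $\theta_n$ is a combination of derivatives of $\theta_0$, so it vanishes. Since the action is free, $R=R(Z)$ is the length of a shortest nonzero $S\in\mathfrak t$ with $e^S=1$.

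Let $\ell$ be the invariant function on the regular set of $\mathfrak g$ that equals $\langle\cdot,S\rangle$ on the open positive chamber. It is smooth, and its gradient has length $R$. Fix a nonzero smooth invariant function $0\le f_0\le1$, supported in the regular part of $B_L$. Put $f_k=f_0e^{ik\ell}$. For fixed $N$,
$$\|f_k\|_N\le(Rk)^N(1+o(1)).$$

The number $e^{ik\ell(\lambda/k)}=e^{i\langle\rho,S\rangle}$ does not depend on $\lambda$. Therefore
$$|\Theta_k(f_k)|=|\Theta_k(f_0)|\sim|\theta_0(f_0)|\,k^d.$$
On the other hand, $\theta_0(f_k)\to0$ by non-stationary phase. Thus $|\mathcal R_{N,k}(f_k)|\sim|\theta_0(f_0)|k^d$ for every $N$, and
$$C_N\ge|\theta_0(f_0)|\,R^{-N}.$$

The same sequence rules out a factor $o(k^{d-N})$. It also rules out a Hölder norm of order $N-\epsilon$, because that norm of $f_k$ is $O(k^{N-\epsilon})$.

### Torus actions

We may assume that $R(Z)<\infty$. Fix $r>R(Z)$. There are $x_0$ and $S$ such that
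$$|\phi(x_0)|<L,\qquad|S|<r,\qquad e^Sx_0=x_0,\qquad S\cdot x_0\ne0.$$
Put $s=e^S$. Let $M_1$ be the component of $M^s$ through $x_0$, and let $2e$ be its dimension.

The manifold $M_1$ is symplectic, so the restriction of $\langle\phi,S\rangle$ to $M_1$ has nonzero differential at $x_0$. This function takes finitely many values on $M^S\cap\phi^{-1}(B_L)$. After moving $x_0$ slightly in $M_1$, we may therefore assume that $\phi(x_0)\notin\phi(M^S)$. By hypothesis, also $\phi(x_0)\notin\phi(M^s\setminus M_1)$. Both images are closed, since $\phi$ is proper.

Choose $f_0\ge0$, supported in $B_L$ and away from these two images, such that
$$f_0(\phi(x_0))>0,\qquad\|f_0\|_n\le C^{n+1}n!^2\quad\text{for all }n.$$
Put $f_k=f_0e^{ik\langle\cdot,S\rangle}$. Fix $\epsilon>0$, take $k=\lceil \exp(\epsilon N)\rceil$, and let $N\to\infty$. Constants below may depend on these fixed choices.

*The norm.* For $p\in\mathcal P_q$ we have $p(D)f_k=e^{ik\langle\cdot,S\rangle}p(kS+D)f_0$. Expanding by the binomial formula and using (7) gives
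$$\|f_k\|_N\le\sum_l\binom Nl(k|S|)^{N-l}\|f_0\|_l\le C(k|S|+CN^2)^N\le C'(k|S|)^N, \tag{15}$$
because $N^3/k\to0$.

*The truncated series.* For $n<N$,
$$k^{-n}\theta_n(f_k)=\int_Me^{ik\langle\phi,S\rangle}e^{-i\Omega}\,\big(k^{-n}b_n(kS+D)f_0\big)\circ\phi.$$
On the compact set $\phi^{-1}(B_L)$, the form $b$ is holomorphic in a fixed neighbourhood of $X=0$. Cauchy's inequality bounds the derivatives of order $i$ of $b_n$ along $M$ by $C_i\Gamma_0^n$, with $\Gamma_0$ independent of $i$. Expand as in (15), using $(l+i)!\le2^{l+i}l!\,i!$. The amplitude then has $C^i$ norm at most $C_i\Gamma^N$, with $\Gamma$ independent of $i$.

The phase has no critical point on the support of the amplitude, since that support avoids $M^S$. Integrating by parts $i$ times gives
$$\sum_{n<N}k^{d-n}|\theta_n(f_k)|\le C_iN\Gamma^Nk^{d-i}.$$
For a large fixed $i$, this tends to zero.

*The sum.* We have $\Theta_k(f_k)=\sum_\lambda m(\lambda,k)s^\lambda f_0(\lambda/k)$. We compute its leading term as in [PV17]. Take $\zeta=1$ near $\phi^{-1}(B_L)$, and take $h_0\in C_c^\infty(\mathcal U_s)$ equal to $1$ near $0$.

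The function $(1-h_0)(D/k)f_0$ is $O(k^{-\infty})$ in Schwartz space. By Proposition 9, it contributes $O(k^{-\infty})$. The remaining contribution is
$$\int Q_k(se^{X/k})\,h_0(X/k)\,\hat f_0(X)\,dX,$$
and (4) applies to it. The function $(h_0a_s)(D/k)f_0$ equals $a_s(0)f_0+O(1/k)$. Away from $\operatorname{supp}f_0$ it is $O(k^{-\infty})$, with rapid decay at infinity. Up to $O(k^{-\infty})$, only the term $P_0$ on $M_1$ contributes. Since the degree-zero part of $a_s(0)$ is a nonzero constant on $M_1$,
$$|\Theta_k(f_k)|\sim c\,k^e\int_{M_1}(f_0\circ\phi)\,\Omega^e,\qquad c>0.$$
The integral is positive for the symplectic orientation.

It follows that $|\mathcal R_{N,k}(f_k)|$ is bounded below by a positive constant for large $N$. By (15), $C_N\ge c\,k^{-d}|S|^{-N}$. Therefore
$$\liminf_{N\to\infty}C_N^{1/N}\ge \exp(-\epsilon d)/r.$$
Let $\epsilon\to0$ and $r\to R(Z)$. ∎

## References

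- **[At]** M. F. Atiyah, *Elliptic operators and compact groups*, Lecture Notes in Math. 401, Springer, 1974.
- **[Ba]** S. Banach, *Über homogene Polynome in $(L^2)$*, Studia Math. 7 (1938), 36–44.
- **[BGV]** N. Berline, E. Getzler and M. Vergne, *Heat kernels and Dirac operators*, Springer, 1992.
- **[BV]** N. Berline and M. Vergne, *Local asymptotic Euler–Maclaurin expansion for Riemann sums over a semi-rational polyhedron*, arXiv:1502.01671.
- **[GS]** V. Guillemin and S. Sternberg, *Riemann sums over polytopes*, arXiv:math/0608171.
- **[KSW]** Y. Karshon, S. Sternberg and J. Weitsman, *Euler–Maclaurin with remainder for a simple integral polytope*, arXiv:math/0307125.
- **[LPV]** Y. Loizides, P.-E. Paradan and M. Vergne, *Semi-classical analysis of piecewise quasi-polynomial functions and applications to geometric quantization*, arXiv:1907.01428.
- **[Pa]** P.-E. Paradan, *Formal geometric quantization II*, arXiv:0906.4436.
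- **[PV09]** P.-E. Paradan and M. Vergne, *Index of transversally elliptic operators*, Astérisque 328 (2009), 297–338.
- **[PV17]** P.-E. Paradan and M. Vergne, *The equivariant index of twisted Dirac operators and semi-classical limits*, arXiv:1708.08226.
- **[Ta]** T. Tate, *Asymptotic Euler–Maclaurin formula over lattice polytopes*, arXiv:0908.3073.
- **[V06]** M. Vergne, *Applications of equivariant cohomology*, Proceedings of the ICM 2006, arXiv:math/0607389.
- **[V16]** M. Vergne, *The equivariant Riemann–Roch theorem and the graded Todd class*, arXiv:1612.04651.
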